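\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Rey}{\mathfrak{R}}
\newcommand{\ini}{\mathrm{in}}
\newcommand{\jap}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Disintegration of Lane--Emden stars]{Disintegration of Lane--Emden Stars in the Gravitational Euler--Poisson System for $\frac65\le\gamma<\frac43$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $\frac65\le\gamma<\frac43$ we construct a weak solution of the Euler--Poisson system that tends to the Lane--Emden star as $t\to-\infty$ and loses all its mass to infinity as $t\to+\infty$. Without any symmetry, we show that the sign of one linear functional decides whether a generic small perturbation disperses the star or contracts it, and we find the sharp escape time and decay rate. On the contracting side, an arbitrarily slow rotation keeps the gravitational energy bounded for all time.
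\end{abstract}

\maketitle

\section{Introduction}

A self-gravitating polytropic gas in $\R^3$ obeys the Euler--Poisson system
\begin{equation}\label{EP}
\rho_t+\dv(\rho u)=0,\qquad (\rho u)_t+\dv(\rho u\otimes u)+\nabla p=-\rho\nabla\Phi[\rho],
\end{equation}
with $p=A\rho^\gamma$ and $\Phi[\rho]=-|x|^{-1}*\rho$. Put $H(\rho)=p/(\gamma-1)$. The energy is $K+U-W$, where
\[
K=\frac12\int\rho|u|^2,\qquad U=\int H(\rho),\qquad W=W(\rho)=\frac12\iint\frac{\rho(x)\rho(y)}{|x-y|}\,dx\,dy .
\]
Throughout, $\frac65\le\gamma<\frac43$ and $\beta=3(\gamma-1)\in[\frac35,1)$. For each mass $M>0$ there is one spherically symmetric steady state $(\rho_0,0)$, the Lane--Emden star \cite{Ch}. It has a finite radius $R$ if $\gamma>\frac65$. If $\gamma=\frac65$, it is a rescaling of $(1+|x|^2)^{-5/2}$ and $R=\infty$. We write $U_0$, $W_0$ and $E_0=U_0-W_0$ for its energies.

In contrast with the range $\gamma>\frac43$ \cite{Rein,LWZ}, these stars have a growing mode \cite{Lin,J1,LZ}. Jang proved their nonlinear instability, for $\gamma=\frac65$ in \cite{J1} and for $\frac65<\gamma<\frac43$ in \cite{J2}. She showed that the radial solution launched along the growing mode reaches a small fixed distance from the star. For compactly supported stars, Lin and Wu \cite{LW} recently extended this escape to regular radial solutions that have lower energy than the star or start in a cone around the unstable directions. For $\gamma>\frac65$, Cheng, Cheng and Lin \cite{CCL} found an invariant set below the energy of the star. In it they constructed global radial weak solutions by the method of \cite{CHWY}, and proved that the support of a sufficiently regular solution grows linearly. See \cite{CCCY} for related work on Riesz potentials. Growth of the support does not prevent most of the mass from staying behind, so these results do not tell what becomes of the star.

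We measure the perturbation $\sigma=\rho-\rho_0$, $u$ by the relative energy (cf.\ \cite{Rein,LWZ})
\[
\E=K+S,\qquad S=\int\big(H(\rho)-H(\rho_0)-H'(\rho_0)\sigma+\Lambda\rho\big),\qquad \Lambda=\Big(\frac MR-\frac M{|x|}\Big)_+ .
\]
For $\gamma=\frac65$ it is bounded by a multiple of the functional $\E^0_0$ in which escape is measured in \cite{J1}.

Over long times one has to allow weak solutions. Following \cite{BFH}, we also allow a Reynolds stress $\Rey(t)$. This is a weakly measurable family of finite measures with values in the nonnegative symmetric matrices, and $|\Rey|$ denotes the total mass of its trace. A \emph{weak solution} on $[0,T)$ is a pair $(\rho,\rho u)$, weakly continuous in $L^\gamma\times L^{2\gamma/(\gamma+1)}$, with $\rho\ge0$, $\int\rho=M$ and $K+U$ locally bounded. It must solve \eqref{EP} with $\rho u\otimes u+\Rey$ in place of $\rho u\otimes u$ (see \eqref{mass}--\eqref{mom}), and satisfy
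\begin{equation}\label{energy}
K+U-W+\tfrac12|\Rey|\le E^{\ini}\qquad\text{for a.e. }t,
\end{equation}
where $E^{\ini}$ is the energy of the data $(\rho^{\ini},u^{\ini})$. We say that its \emph{energy is nonincreasing} if some nonincreasing function $E(t)$ satisfies
\[
\tfrac12|\Rey|\le E(t)-(K+U-W)\le\beta^{-1}|\Rey|\qquad\text{for a.e. }t.
\]
Classical solutions and the usual finite energy weak solutions correspond to $\Rey=0$.

Let $\lambda>0$ be the growth rate of the growing mode. Our first result replaces the small escape distance of \cite{J1,J2} by the largest possible one.

\begin{thm}\label{T1}
Let $\frac65\le\gamma<\frac43$. There is a spherically symmetric weak solution, defined for all $t\in\R$, with the following properties. For $t\le0$ it is classical and $ce^{\lambda t}\le\sqrt{\E(t)}\le Ce^{\lambda t}$. As $t\to+\infty$ the mass in every fixed ball tends to zero, so that
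\[
\|\rho(t)-\rho_0\|_{L^1}\longrightarrow 2M .
\]
If $\gamma>\frac65$, then $ct^{-\beta}\le\int\rho^\gamma\le Ct^{-\beta}$ for large $t$.
\end{thm}

This behavior is not exceptional. In Section 2 we write the growing mode as $e^{\lambda t}(-\dv(\rho_0\zeta),\lambda\zeta)$, where $\zeta=\nabla\chi$ points outward in the star and $\int\rho_0|\zeta|^2=1$. The unstable component of the data is
\[
a=\frac12\int\big((\rho^{\ini}-\rho_0)\chi+\lambda^{-1}\rho^{\ini}u^{\ini}\cdot\zeta\big).
\]

\begin{thm}\label{T2}
Let $\frac65\le\gamma<\frac43$. There are $N,\theta,c,C>0$, and for each $B\ge1$ there are $\delta_B,c_B,C_B>0$, such that the following holds. Let $0<\delta\le\delta_B$, and let the data have mass $M$ and satisfy
\begin{equation}\label{data}
\E(0)\le\delta^2,\qquad |a|\ge N\delta^2,\qquad \int_{|x|>r}\rho^{\ini}\le\frac B{r^2}\quad(r>0).
\end{equation}
Put $t_*=\lambda^{-1}\ln(\theta/|a|)$. Consider any weak solution on $[0,T)$ for which $W(t)$ is continuous, as is automatic if $\gamma>\frac65$.

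\smallskip\noindent
{\rm(1)} For $t\le t_*$ we have $\sqrt{\E(t)}\le C(\delta e^{\lambda t/4}+|a|e^{\lambda t})$, and
\begin{equation}\label{eject}
c\le\frac{W_0-W(t)}{ae^{\lambda t}}\le C\qquad\text{when }\sqrt\delta\le|a|e^{\lambda t}\le\theta .
\end{equation}

\noindent
{\rm(2)} Let $a>0$ and $T=\infty$. Then $U(t)\le(1-c_B)U_0$ for all $t\ge t_*$, and
\begin{equation}\label{avg}
\lim_{t\to\infty}\frac1t\int_0^t\!\!\int_{|x|<r}\rho^\gamma=0\qquad\text{for every }r.
\end{equation}
If $\rho$ is spherically symmetric, the mass in every ball tends to zero. If $\int|x|^2\rho^{\ini}<\infty$ and the energy is nonincreasing, then
\begin{equation}\label{rate}
0<\liminf_{t\to\infty}t^{\beta}\!\int\rho^\gamma\le\limsup_{t\to\infty}t^{\beta}\!\int\rho^\gamma<\infty .
\end{equation}

\noindent
{\rm(3)} Let $a<0$ and $T>t_*+C_B$. If $\gamma=\frac65$, let $\rho$ be spherically symmetric. Then $W(t)=4W_0$ for some $t\le t_*+C_B$.

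\smallskip
Finally, let $a>0$, and let the data be spherically symmetric if $\gamma=\frac65$. Then there exists a global weak solution with the conclusions of {\rm(2)}. It is spherically symmetric if the data are, and it satisfies \eqref{rate} if $\int|x|^2\rho^{\ini}<\infty$.
\end{thm}

To leading order $a$ is linear in the perturbation. So the condition on $a$ admits, at small amplitude, every direction outside one hyperplane, whether the energy is below or above $E_0$. Some such condition is necessary, because there are nonconstant solutions converging to the star as $t\to+\infty$ (Section 8). The tail condition holds for $\rho_0$ itself and for the data of \cite{J1}. Since $W$ is invariant under translations, and under the scaling of the steady states when $\gamma=\frac65$, the instability \eqref{eject} is orbital.

It is natural to hope that the number $4$ in (3) can be replaced by $\infty$, which would give a dichotomy between dispersal and collapse. Without spherical symmetry this is false. Let $\varpi$ be the distance to the $x_3$-axis.

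\begin{thm}\label{T3}
Let $\frac65\le\gamma<\frac43$ and $\varepsilon>0$. Let the data be bounded, continuous and axisymmetric, with mass $M$, $\rho^{\ini}\le2\rho_0$ and
$x_1u_2^{\ini}-x_2u_1^{\ini}\ge\varepsilon\min(\varpi^2,1)$.
Then there is a global weak solution with $W$ continuous and $\sup_t(K+U+W)<\infty$.
\end{thm}

For example, $(\rho_0,\,-\delta\zeta+\delta^2(1+\varpi^2)^{-1}e_3\times x)$ satisfies these hypotheses, and also \eqref{data} with $a<0$. Theorem \ref{T3} excludes the formation of a point mass, but not pointwise blowup of the density. We do not decide whether \emph{spherically symmetric} perturbations with $a<0$ collapse; the collapsing solutions of \cite{GHJ,GHJS} are far from the star. We also do not prove that $\Rey=0$ for the global solutions we construct.

The proofs use no high order energy estimates. For $t\le0$ the solution in Theorem \ref{T1} is a power series in $e^{\lambda t}$, as in Lyapunov's first method; compare the threshold solutions of \cite{DM}. The series converges although the equation is quasilinear, because each coefficient solves an elliptic problem. Parts (1) and (2) of Theorem \ref{T2} play the roles of the ejection lemma and the one-pass theorem of Nakanishi and Schlag \cite{NS}. The main difficulty is to prevent a return when the energy exceeds $E_0$. We show that a mean radius of the gas is convex in time, so that the kinetic energy gained during the escape cannot be given back. The use of the virial identity to get above a ground state energy is modeled on \cite{DR}. For $\gamma=\frac65$ the moment of inertia of the star is infinite, and we need a weighted form of the sharp Hardy--Littlewood--Sobolev (HLS) inequality.

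Sections 2 and 3 treat the growing mode and the solutions tangent to it. Section 4 contains the estimates on the relative energy. Parts (1)--(3) of Theorem \ref{T2} are proved in Sections 5 and 6. Global solutions are constructed in Section 7, and Theorem \ref{T1} is proved in Section 8. Unless otherwise indicated, constants depend only on the star. We write $\jap r=(1+r^2)^{1/2}$.

\section{The Growing Mode}

The growing mode is known \cite{Lin,J1,J2}; we derive the properties we need. Let $m(r)$ be the mass of $\rho_0$ in the ball $B_r$, and put
\[
p_0=p(\rho_0),\quad \Phi_0=\Phi[\rho_0],\quad h=H'(\rho_0),\quad \Omega=\frac m{r^3},\quad n=\frac1{\gamma-1}\in(3,5].
\]
The steady equation reads
\begin{equation}\label{steady}
h+\Phi_0+M/R=\Lambda\quad\text{on }\R^3 .
\end{equation}
If $R<\infty$, then $h'(R)<0$, and $h$ is $C^5$ up to $r=R$ because $\Delta h=-ch^n$. Thus $\rho_0\approx(R-r)^n$ and $p_0\approx(R-r)^{n+1}$. If $R=\infty$, then $\rho_0\approx\jap r^{-5}$, $p_0\approx\jap r^{-6}$ and $\Omega\approx\jap r^{-3}$. Define
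\[
\A z=\frac{\gamma(p_0r^4z')'}{\rho_0r^4},\qquad L=-\A-(4-3\gamma)\Omega .
\]
We regard $L$ as the self-adjoint operator in $L^2((0,R),\rho_0r^4dr)$ whose form domain consists of all $z$ in that space with $\int p_0r^4z'^2<\infty$. If $z\in\operatorname{Dom}L$ and $\rho_0r^4\A z$ is integrable, then
\begin{equation}\label{flux}
\gamma p_0r^4z'(r)=\int_0^r\rho_0s^4\A z\,ds=-\int_r^R\rho_0s^4\A z\,ds .
\end{equation}
Indeed, $p_0r^4z'$ vanishes at a finite endpoint, as one sees by testing with a function equal to $1$ near it. A nonzero limit at infinity would make $\int p_0r^4z'^2$ infinite.

\begin{lem}\label{mode}
The bottom of the spectrum of $L$ is an eigenvalue $-\lambda^2<0$. It has an eigenfunction $\psi$ such that $\psi(|x|)$ is positive and $C^3$ on $\overline{B_R}$. If $R=\infty$, then $\psi$ and its derivatives decay faster than any power.
\end{lem}

\begin{proof}
The form of $L$ is negative at $z=1$ if $R<\infty$. If $R=\infty$, it is negative at a cutoff of $1$ at a large radius $\ell$, for which $\int p_0r^4z'^2=O(\ell^{-3})$. The term $\int\rho_0r^4\Omega z^2$ is compact on the form domain. This follows from Rellich's theorem for radial functions on $\R^5$, together with the decay of $\Omega$ if $R=\infty$, or with Hardy's inequality $\int(R-r)^{n-1}z^2\lesssim\int(R-r)^{n+1}(z^2+z'^2)$ near $R<\infty$. So the Rayleigh quotient has a minimizer $\psi\ge0$. By elliptic theory in $\R^5$ it is smooth, even and positive for $r<R$.

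Let $R<\infty$. The Cauchy--Schwarz inequality gives $\psi=O((R-r)^{-n/2})$. By \eqref{flux}, a bound $\psi=O((R-r)^{-\nu})$ with $0\le\nu\le n/2$ implies the same bound for $\psi'$. After finitely many steps, $\psi$ is bounded. Then $|\psi'(r)|\lesssim\sup_{[r,R]}\psi$, which forces $\psi(R)>0$. Write $h=(R-r)k(r)$, with $k>0$ of class $C^4$. With $s=R-\tau(R-r)$, formula \eqref{flux} becomes
\[
\psi'(r)=-\frac{C}{r^4k(r)^{n+1}}\int_0^1\tau^nk(s)^ns^4\big(\lambda^2-(4-3\gamma)\Omega(s)\big)\psi(s)\,d\tau .
\]
Hence $\psi\in C^3$ up to $R$, by induction.

Let $R=\infty$ and $k\ge1$. Since $L\jap r^{-k}=O(\jap r^{-k-3})$, there is $r_1$ beyond which $(L+\lambda^2)\jap r^{-k}\ge0$ and $(4-3\gamma)\Omega<\lambda^2$. Choose $C$ so that $z=\psi-C\jap r^{-k}$ is negative at $r_1$. Testing $(L+\lambda^2)z\le0$ with $z_+1_{r>r_1}$ gives $z\le0$ for $r>r_1$. The derivatives are estimated by \eqref{flux} and the equation.
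\end{proof}

On $B_R$ put
\[
\zeta=x\psi(|x|),\qquad \phi=-\dv(\rho_0\zeta),\qquad \chi=-\lambda^{-2}\big(H''(\rho_0)\phi+\Phi[\phi]\big),
\]
and normalize $\int\rho_0|\zeta|^2=1$. We have
\[
H''(\rho_0)\phi=-(\gamma-1)h(3\psi+r\psi')+m\psi/r,\qquad \Phi[\phi]'=-4\pi\rho_0r\psi .
\]
Differentiating gives $-\lambda^2\chi'=rL\psi$. Therefore
\begin{equation}\label{modeid}
\nabla\chi=\zeta,\qquad \int\phi\chi=1,\qquad \int\phi\,\Phi_0=\int\rho_0\zeta\cdot\nabla\Phi_0>0 .
\end{equation}
If $R=\infty$, then $\chi$ decays rapidly with its derivatives. If $R<\infty$, we fix an extension $\chi\in C^4_c(\R^3)$ and put $\zeta=\nabla\chi$ everywhere.

\section{The Unstable Manifold}

Let the shell labeled by $r\in(0,R)$ have radius $X(t,r)$. Its density is $\rho_0/J$, where $J=X^2X_r/r^2$, and \eqref{EP} becomes
\begin{equation}\label{lag}
X_{tt}+\frac{X^2}{\rho_0r^2}(p_0J^{-\gamma})_r+\frac m{X^2}=0 .
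\end{equation}
Put $X=rZ^{1/3}$ and $Z=1+3z$, so that $J=Z+rz'$. We multiply \eqref{lag} by $r/X^2$ and use $\gamma p_0J'/(\rho_0r)=\A z+\gamma\Omega rz'$. This gives
\begin{equation}\label{zeq}
Z^{-4/3}z_{tt}-2Z^{-7/3}z_t^2-J^{-\gamma-1}(\A z+\gamma\Omega rz')+\Omega(Z^{-4/3}-J^{-\gamma})=0 .
\end{equation}
Thus $z_{tt}+Lz=\mathcal N(z)$, where $\mathcal N(z)$ is a finite sum of terms
\begin{equation}\label{terms}
F(z,rz',z_t)\,Y,\qquad Y\in\{z_{tt},\ z_t,\ \A z,\ \Omega z,\ \Omega rz'\},
\end{equation}
with $F$ analytic near $0$ and $F(0)=0$. Let $|f|_*=\sup\jap r^4|f(r)|$.

\begin{prop}\label{ancient}
For small $|\varepsilon|$, equation \eqref{zeq} has a solution on $t\le0$ of the form
\[
z=\varepsilon\psi e^{\lambda t}+\sum_{k\ge2}z_k(r)e^{k\lambda t},\qquad \sum_{k\ge2}\big(k^2|z_k|_*+|\A z_k|_*\big)\le C\varepsilon^2 .
\]
For $t<0$ it defines a solution of \eqref{EP} which is $C^1$ where $\rho>0$. This is a weak solution with $\Rey=0$ and energy $E_0$.
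\end{prop}

\begin{proof}
Let $w=\psi$ if $R<\infty$, and $w=\psi+c\jap r^{-4}$ with a small $c>0$ if $R=\infty$. In both cases $w\in\operatorname{Dom}L$, $w\approx\jap r^{-4}$ and $(L+2\lambda^2)w\ge0$. For $k\ge2$ the operator $L+k^2\lambda^2$ is positive definite. Its inverse preserves positivity, as one sees by testing with the negative part. Comparison with multiples of $w$, followed by the equation, gives
\begin{equation}\label{resolvent}
k^2|g|_*+|\A g|_*\le C|f|_*,\qquad g=(L+k^2\lambda^2)^{-1}f,
\end{equation}
with $C$ independent of $k$. By \eqref{flux}, $|g'|\le Cr\jap r^{-3}|\A g|_*$ for $g\in\operatorname{Dom}L$. Hence
\begin{equation}\label{grad}
\sup|rg'|+|\Omega rg'|_*\le C|\A g|_* .
\end{equation}

Consider the Banach space of series $z=\sum_{k\ge1}z_ke^{k\lambda t}$, with $z_k\in\operatorname{Dom}L$ and $\A z_k$ continuous on $(0,R)$, normed by $\|z\|=\sum(k^2|z_k|_*+|\A z_k|_*)$. The series with $\sum\sup|f_k|<\infty$ form a Banach algebra, and those with $\sum|f_k|_*<\infty$ form a module over it. By \eqref{grad}, each argument of $F$ in \eqref{terms} has algebra norm at most $C\|z\|$, and each $Y$ has module norm at most $C\|z\|$. So, for small $z$ and $\tilde z$,
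\[
\sum_k|\mathcal N(z)_k-\mathcal N(\tilde z)_k|_*\le C(\|z\|+\|\tilde z\|)\|z-\tilde z\|,
\]
and $\mathcal N(z)$ contains only indices $k\ge2$. By \eqref{resolvent}, the map
\[
z\longmapsto\varepsilon\psi e^{\lambda t}+\sum_{k\ge2}e^{k\lambda t}(L+k^2\lambda^2)^{-1}\mathcal N(z)_k
\]
is a contraction of a ball of radius $C|\varepsilon|$. Its fixed point is the required series.

For $t<0$ the series may be differentiated any number of times in $t$. Both $Z$ and $J$ are uniformly close to $1$, and $z',z_t',J'=O(r)$ at the origin. So $(\rho,u)$ is $C^1$ where $\rho>0$. If $R<\infty$, the pressure vanishes on the moving boundary, so the equations hold weakly across it. Multiplying \eqref{lag} by $\rho_0r^2X_t$ and integrating shows that the energy is constant. Its limit as $t\to-\infty$ is $E_0$.
\end{proof}

\begin{rem}
The argument is not confined to polytropes. Suppose that $P(0)=0$, $P'(s)\approx s^{\gamma_0-1}$ with $\gamma_0>1$, and $|s^kP^{(k+1)}(s)|\le C^kk!\,P'(s)$ on the range of a compactly supported star. Replace $\gamma p_0$ by $\rho_0P'(\rho_0)$ in $\A$, the factor $J^{1-\gamma}$ by $P'(\rho_0/J)/P'(\rho_0)$ in \eqref{zeq}, and the remaining $\gamma$ by $1+\rho_0P''(\rho_0)/P'(\rho_0)$. If $L$ has negative spectrum, the proof of Lemma \ref{mode} gives $\psi\approx1$, and the proof of Proposition \ref{ancient} is unchanged. For these pressure laws, radial linear instability therefore implies nonlinear instability without the existence hypothesis made in \cite{LW}.
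\end{rem}

\section{Weak Solutions and the Relative Energy}

The equations for a weak solution are the following identities with $\hbar=0$, for smooth compactly supported $\varphi(x)$ and $v(x)$:
\begin{align}
\frac d{dt}\int\rho\varphi&=\int\rho u\cdot\nabla\varphi,\label{mass}\\
\frac d{dt}\int\rho u\cdot v&=\int\nabla v:(\rho u\otimes u+\Rey)+\int p\dv v-G(\rho,v)-\frac{\hbar^2}4\int\rho\,\Delta\dv v.\label{mom}
\end{align}
Here
\[
G(\rho,v)=\frac12\iint\rho(x)\rho(y)\frac{(v(x)-v(y))\cdot(x-y)}{|x-y|^3}\,dx\,dy
\]
is the symmetric form of $\int\rho\nabla\Phi[\rho]\cdot v$. In preparation for Section 7 we allow $\hbar\ge0$, and we allow another number $\bar E$ in place of $E^{\ini}$ in \eqref{energy}. We then speak of an \emph{$\hbar$-solution}.

For Lipschitz $w$, truncation in \eqref{mass} gives
\begin{equation}\label{moment}
\|w\|_{L^2(\rho(t))}\le\|w\|_{L^2(\rho^{\ini})}+\operatorname{Lip}(w)\int_0^t\sqrt{2K}.
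\end{equation}
By cutoffs and dominated convergence, \eqref{mom} extends to $v\in L^2(\rho^{\ini})$ with bounded continuous derivatives of orders one to three. Likewise \eqref{mass} extends to the weights used below.

If $\gamma>\frac65$, the HLS inequality bounds
\begin{equation}\label{Wtau}
W_\tau=\iint\rho(x)\rho(y)|x-y|^{-1-\tau}\,dx\,dy
\end{equation}
in terms of $M$ and $U$, for small $\tau>0$. A bound on $W_\tau$ makes the contribution of small $|x-y|$ to $W$ and $G$ uniformly small. They are then continuous under weak convergence of densities of mass $M$. In particular, $W(t)$ is continuous when $\gamma>\frac65$.

The next lemma is the known variational characterization of the star; see \cite{Lieb}, and \cite{CCL} for a related formulation.

\begin{lem}\label{HLS}
We have $W_0=\beta U_0$. If $\rho\ge0$, and $\int\rho\le M$ in case $\gamma>\frac65$, then
\begin{equation}\label{sharp}
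W/W_0\le(U/U_0)^{1/\beta}.
\end{equation}
Consequently
\begin{equation}\label{barrier}
U-W\ge E_0-C(W-W_0)^2 .
\end{equation}
\end{lem}

\begin{proof}
The identity is the steady equation tested with $v=x$. For $\gamma=\frac65$, \eqref{sharp} is Lieb's theorem \cite{Lieb} that $(1+|x|^2)^{-5/2}$ maximizes $W(\rho)/\|\rho\|_{6/5}^2$.

For $\gamma>\frac65$, consider the quotient $W/(\|\rho\|_1^{2-\gamma/\beta}U^{1/\beta})$. It is invariant under dilations and constant multiples. By rearrangement it has a radially nonincreasing maximizing sequence with $\|\rho\|_1=U=1$. This sequence is dominated by $C\min(r^{-3},r^{-3/\gamma})\in L^{6/5}$. By Helly's theorem, a subsequence converges in $L^{6/5}$ to a maximizer. Rescale the maximizer to have mass $M$ and $W=\beta U$. Its Euler--Lagrange equation is then $H'(\rho)=(-\Phi[\rho]-c)_+$. So it is a radial steady state of mass $M$, and it equals $\rho_0$.

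Finally, $U-W\ge U_0(W/W_0)^\beta-W$. At $W=W_0$ the right side equals $E_0$ and has zero derivative. This gives \eqref{barrier}.
\end{proof}

Let $\int\rho=M$. By \eqref{steady},
\begin{equation}\label{expand}
U-W-E_0=S-W(\sigma),\qquad W_0-W=\int\Phi_0\sigma-W(\sigma),
\end{equation}
where $W(\sigma)=\frac1{8\pi}\|\nabla\Phi[\sigma]\|_2^2$. The Taylor remainder of $H$ in $S$ is comparable to $\sigma^2(\rho_0+|\sigma|)^{\gamma-2}$. If $R<\infty$, we also have $\int_{|x|>2R}|\sigma|\lesssim S$. H\"older's inequality therefore gives
\begin{equation}\label{norms}
\|\sigma\|_\gamma+\|\sigma\|_{6/5}+\|p-p_0\|_1+\sqrt{W(\sigma)}\le C\sqrt S\qquad\text{if }S\le1 .
\end{equation}
Put $b=\int\sigma\chi$.

\begin{lem}\label{coer}
There are $\chi_1,\dots,\chi_k\in C_c^\infty(\R^3)$ and $C>0$, and for each $\eta>0$ there is $s_\eta>0$, such that the following hold when $\int\rho=M$ and $0<S\le s_\eta$:
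\begin{enumerate}
\item[(a)] $W(\sigma)\le(1+\eta)S+\frac12\lambda^2b^2$;
\item[(b)] $W(\sigma)\le\frac12S+C|\mathbf b|^2$, where $\mathbf b=(\int\sigma\chi_i)_{i\le k}$;
\item[(c)] if $U-W\le E_0-\eta S$, then $b\,(W_0-W)>0$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\mathcal X=L^2(B_R,H''(\rho_0)dx)$. It embeds in $L^2\cap L^{6/5}$, and its unit ball has uniformly small tails in $L^{6/5}$. By Rellich's theorem and the HLS inequality, $W$ is weakly sequentially continuous on $\mathcal X$. Let $\mathcal X_0=\mathcal X$ if $R=\infty$, and $\mathcal X_0=\{f\in\mathcal X:\int f=0\}$ otherwise. Then $\phi\in\mathcal X_0$. Put
\[
Q(f)=\frac12\int H''(\rho_0)f^2-W(f).
\]

Suppose that $f\in\mathcal X_0$ is bounded, has compact support in $B_R$, and satisfies $\int\Phi_0f=0$. Then $W(\rho_0+sf)-W_0=O(s^2)$, and \eqref{barrier} gives $s^2Q(f)+o(s^2)\ge-Cs^4$. By density, $Q\ge0$ on the hyperplane $\int\Phi_0f=0$ of $\mathcal X_0$. For general $f\in\mathcal X_0$, apply this to $f+s\phi$ with $s=-\int\Phi_0f/\int\Phi_0\phi$. By \eqref{modeid} and the definition of $\chi$, we obtain $Q(f)\ge\lambda^2(s\int f\chi+s^2/2)$. Hence
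\begin{equation}\label{Q}
Q(f)\ge-\frac{\lambda^2}2\Big(\int f\chi\Big)^2,\qquad\text{and}\qquad Q(f)<0\ \Longrightarrow\ \int f\chi\int f\Phi_0>0 .
\end{equation}

Now take densities $\rho_j=\rho_0+\sigma_j$ of mass $M$ with $0<S(\rho_j)=s_j^2\to0$. Write $\sigma_j=s_jf_j+g_j$, where $s_jf_j$ is the restriction of $\sigma_j$ to $\{|\sigma_j|\le\sqrt{s_j}\rho_0\}$. Then
\[
\frac12\int H''(\rho_0)f_j^2\le1+o(1),\qquad \int|g_j|^\gamma\lesssim s_j^{1+\gamma/2}=o(s_j^\gamma).
\]
If $R<\infty$, then also $\|g_j\|_1\lesssim\|g_j\|_\gamma+s_j^2=o(s_j)$. In all cases $\|g_j\|_{6/5}=o(s_j)$. Along a subsequence we therefore find $f\in\mathcal X_0$ with
\[
\sigma_j/s_j\rightharpoonup f\ \text{ in }L^{6/5},\qquad W(\sigma_j)/s_j^2\to W(f),\qquad Q(f)\le1-W(f).
\]

A sequence violating (a) would contradict the first part of \eqref{Q}. A sequence violating (c) would give, by \eqref{expand}, $Q(f)\le-\eta$ and $\int f\chi\int f\Phi_0\le0$, which contradicts the second part. For (b), take test functions $\chi_1,\chi_2,\dots$ dense in $L^6$. If (b) failed with $k=C=j$ for some $\rho_j$ with $s_j\le1/j$, we would get both $f=0$ and $W(f)\ge\frac12$.
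\end{proof}

\section{The Nonlinear Growth Rate}

In this section and the next we consider an $\hbar$-solution on $[0,T)$ such that
\begin{equation}\label{standing}
\begin{gathered}
\text{\eqref{data} holds},\qquad W\text{ is continuous},\qquad \bar E\le E_0+\delta^2,\\
\text{and either }\hbar=0,\text{ or }\hbar\le\delta\text{ and }T\le1/\hbar .
\end{gathered}
\end{equation}
By \eqref{expand}, this includes the solutions in Theorem \ref{T2}. All times are understood to be less than $T$. Put
\[
\omega^2=\delta^2+W(\sigma),\qquad \alpha(t)=|a|e^{\lambda t}.
\]
By \eqref{expand}, $\omega$ is continuous and $\E+\frac12|\Rey|\le\omega^2$ a.e. By lower semicontinuity, $\E\le\omega^2$ for all $t$.

\begin{lem}\label{ode}
As long as $\omega\le1$, we have $b'=\int\rho u\cdot\zeta$ and $|b''-\lambda^2b|\le C\omega^2$.
\end{lem}

\begin{proof}
Take $v=\zeta$ in \eqref{mom} and subtract the steady identity $\int p_0\dv\zeta=G(\rho_0,\zeta)$. The terms containing $u$, $\Rey$ or $\hbar$ are $O(\omega^2)$. So is the Taylor remainder of $p=(\gamma-1)H$, by the definition of $S$. So is $G(\sigma,\zeta)$, by \eqref{norms} and the HLS inequality. What remains is $\int\sigma\,\Xi$, with
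\[
\Xi=p'(\rho_0)\dv\zeta-\zeta\cdot\nabla\Phi_0-\Phi[\phi].
\]
In $B_R$ we have $\nabla\Phi_0=-H''(\rho_0)\nabla\rho_0$, so $\Xi=-H''(\rho_0)\phi-\Phi[\phi]=\lambda^2\chi$. Outside $B_R$ the function $\Xi-\lambda^2\chi$ is bounded and Lipschitz, and it vanishes on $\partial B_R$. It is therefore $O(\Lambda)$, and contributes $O(S)$.
\end{proof}

\begin{prop}\label{escape}
There are $N$ and $\theta$ such that, for small $\delta$, part {\rm(1)} of Theorem \ref{T2} holds under \eqref{standing}, with $\omega$ in place of $\sqrt\E$. The same is true for any larger $N$ and smaller $\theta$.
\end{prop}

\begin{proof}
Let $g=\delta e^{\lambda t/4}+\alpha$. We take $N\ge1$ and $\sqrt\delta\le\theta\le1$. On $[0,t_*]$ we then have $\delta e^{\lambda t/4}\le\sqrt\delta$ and $g\le2\theta$. At $t=0$ the quantities $\omega,b,b',\mathbf b$ are $O(\delta)$.

Assume that $\omega\le2C_1g$ on a subinterval $[0,t]$, where $C_1$ will be chosen independently of $N$ and $\theta$. Since $a=\frac12(b(0)+b'(0)/\lambda)$, Lemma \ref{ode} and Duhamel's formula give
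\begin{equation}\label{duh}
|b-ae^{\lambda t}|+|b'/\lambda-ae^{\lambda t}|\le C\delta+CC_1^2(\delta^2e^{\lambda t}+\alpha^2)\le C\delta+\alpha/4,
\end{equation}
provided that $CC_1^2(N^{-1}+\theta)\le\frac14$. Let $0<\eta\le1$, and let $\theta$ be so small that $(4C_1\theta)^2\le\min(s_\eta,1)$. Lemma \ref{coer} and $K+S\le\omega^2$ give
\[
\omega^2\le2\delta^2+C|\mathbf b|^2,\qquad K\le\delta^2+\eta\omega^2+\tfrac12\lambda^2b^2 .
\]
By \eqref{mass},
\[
|\mathbf b'|\le C\sqrt K\le C_2(g+\sqrt\eta\,|\mathbf b|),
\]
with $C_2$ independent of $\eta$ and $C_1$. Fix $\eta$ with $C_2\sqrt\eta\le\lambda/8$. Gronwall's inequality yields $|\mathbf b|\le Cg$, and hence $\omega\le C_3g$ with $C_3$ independent of $C_1$. We choose $C_1\ge C_3$ so that $\omega(0)\le C_1\delta$, and then choose $N$ and $\theta$. By continuity, $\omega\le C_1g$ on $[0,t_*]$.

Now let $\sqrt\delta\le\alpha\le\theta$, so that $S\le4C_1^2\alpha^2$. For small $\delta$, \eqref{duh} shows that $b$ has the sign of $a$, and that $K\ge cb'^2\ge c\alpha^2$. Hence
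\[
U-W\le E_0+\delta^2-K\le E_0-c\alpha^2\le E_0-c'S,
\]
with $c'$ independent of $\theta$. After decreasing $\theta$, Lemma \ref{coer}(c) shows that $W_0-W$ has the sign of $a$. By \eqref{barrier} its size is at least $c\alpha$. By \eqref{expand} and \eqref{norms} it is at most $C\alpha$.
\end{proof}

We now fix $\theta$ so small that, in addition, $U\le2U_0$, $W\le2W_0$ and $\int\jap x^{-1}p\ge c$ on $[0,t_*]$. This is possible by \eqref{norms}.

\section{Weighted Virial Estimates}

We use two families of vector fields,
\[
v_\kappa=x\jap x^{-\kappa}\quad(0<\kappa\le\tfrac12),\qquad v^\ell=x\jap{x/\ell}^{-1}\quad(\ell\ge2).
\]
Their derivatives of orders one to three are bounded uniformly in $\kappa$ and $\ell$. Put $\vartheta=(U/U_0)^{1/\beta-1}$. By \eqref{sharp}, every measurable set $D$ satisfies
\begin{equation}\label{local}
W(\rho1_D)\le3\vartheta\int_Dp .
\end{equation}

\begin{lem}\label{weighted}
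Let $f=\jap x^{-\kappa}$. Then $\nabla v_\kappa\ge(1-\kappa)f\,\mathrm{Id}$, and
\[
\int p\dv v_\kappa-G(\rho,v_\kappa)\ge\big(3-\kappa-3(1+\kappa)\vartheta\big)\int fp .
\]
\end{lem}

\begin{proof}
We have $\nabla v_\kappa=f(\mathrm{Id}-\kappa\,x\otimes x/\jap x^2)$. This gives the first claim and $\dv v_\kappa\ge(3-\kappa)f$. Let $r=|y|\le s=|x|$. Since $r^\kappa f(r)$ is increasing,
\[
0\le r(f(r)-f(s))\le rf(s)\big((s/r)^\kappa-1\big)\le\kappa f(s)(s-r).
\]
Hence $|v_\kappa(x)-v_\kappa(y)|\le(1+\kappa)\min(f(x),f(y))|x-y|$. Writing the minimum as an integral over level sets and using \eqref{local}, we get
\[
G(\rho,v_\kappa)\le(1+\kappa)\int_0^1W(\rho1_{f>\tau})\,d\tau\le3(1+\kappa)\vartheta\int fp.\qedhere
\]
\end{proof}

The next lemma shows that only the last stage of the escape affects the virial.

\begin{lem}\label{kick}
Assume \eqref{standing}. Let $v$ be $v_\kappa$ or $v^\ell$, and let $V=\int\rho u\cdot v$. For each $c_1>0$ there are $\theta_1\in(0,\theta)$ and $c_2>0$, independent of $\kappa,\ell,B$, with the following property. If $\pm V'\ge c_1\alpha$ while $\theta_1\le\alpha\le\theta$, and $\delta$ is small depending on $v$ and $B$, then $\pm V(t_*)\ge c_2$.
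\end{lem}

\begin{proof}
Subtracting the steady identity from \eqref{mom} and using \eqref{norms}, we get $|V'|\le C\omega$ on $[0,t_*]$. By Proposition \ref{escape},
\[
\pm V(t_*)\ge c_1(\theta-\theta_1)/\lambda-C(\theta_1+\sqrt\delta)-\sqrt2\,\delta\|v\|_{L^2(\rho^{\ini})} .
\]
The last norm is bounded in terms of $v$ and $B$. Choose $\theta_1$ small, and then $\delta$.
\end{proof}

\begin{prop}\label{noreturn}
Assume \eqref{standing}, $a>0$ and $\delta\le\delta_B$. Then $U\le(1-c_B)U_0$ on $[t_*,T)$.
\end{prop}

\begin{proof}
Let $q=2-\kappa$ and $F=\int\rho\jap x^q$, so that $F'=q\int\rho u\cdot v_\kappa$. Define the mean radius $\bar r=(F/M)^{1/q}\ge1$. H\"older's inequality gives
\begin{equation}\label{CS}
K\ge\tfrac12M\bar r'^2,\qquad F'^2\le q^2F\int f\rho|u|^2 .
\end{equation}
By \eqref{mom} and Lemma \ref{weighted},
\begin{equation}\label{vir}
\frac{F''}q\ge(q-1)\int f\rho|u|^2+\big(3-\kappa-3(1+\kappa)\vartheta\big)\int fp-C\hbar^2 .
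\end{equation}
Since $qM\bar r^{\,q-1}\bar r''=F''-(q-1)F'^2/(qF)$, it follows that
\begin{equation}\label{convex}
\bar r''\ge-C\hbar^2\qquad\text{whenever }\ 3(1+\kappa)\vartheta\le3-\kappa .
\end{equation}

While $\sqrt\delta\le\alpha\le\theta$, \eqref{eject} gives $U\le E_0+\delta^2+W\le U_0-c\alpha$. Then \eqref{vir} gives $F''/q\ge2c_1\alpha-C(\kappa+\delta^2)$, with $c_1>0$ independent of $\kappa$. For small $\kappa$, Lemma \ref{kick} yields $F'(t_*)\ge c_2$. The tail condition gives $F(0)\le CB/\kappa$, and \eqref{moment} gives the same bound for $F(t_*)$. Since $\bar r^{\,q-1}\le(F/M)^{1/2}$, we obtain
\[
s_0:=\bar r'(t_*)\ge c\sqrt{\kappa/B}.
\]

Let $[t_*,t_2)$ be the maximal interval on which $W<W_0$ and $\bar r'>s_0/2$. On it $K\ge Ms_0^2/8$, so $U-W\le E_0-c\kappa/B$ for small $\delta$. By \eqref{barrier},
\[
W\le W_0-c\sqrt{\kappa/B},\qquad U\le U_0-c\sqrt{\kappa/B}\qquad\text{on }[t_*,t_2).
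\]
Thus $\vartheta\le1-c\sqrt{\kappa/B}$. This gain is of order $\sqrt\kappa$, whereas \eqref{convex} requires only a gain of order $\kappa$. We fix $\kappa$, depending on $B$, so that \eqref{convex} applies, and then choose $\delta_B$. We get $\bar r'\ge s_0-C\delta\ge\frac34s_0$ on $[t_*,t_2)$. Since $W$ and $\bar r'$ are continuous, $t_2=T$.
\end{proof}

The following proposition does not require continuity of $W$. With Proposition \ref{noreturn} it proves Theorem \ref{T2}(2).

\begin{prop}\label{disperse}
Let a global weak solution satisfy the tail condition in \eqref{data} and $\sup_{t\ge t_*}U<U_0$ for some $t_*\ge1$. Then the three decay statements of Theorem \ref{T2}{\rm(2)} hold.
\end{prop}

\begin{proof}
Constants here may depend on the solution. For $t\ge t_*$, $K$ is bounded and $\vartheta\le\bar\vartheta<1$.

\emph{Time averages.} Choose $\kappa$ with $3(1+\kappa)\bar\vartheta<3-\kappa$. By \eqref{CS}, $|F'|\le Ct^{1-\kappa}$. Integrating \eqref{vir} gives $\int_{t_*}^t\int fp\le Ct^{1-\kappa}$, which implies \eqref{avg}.

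\emph{Spherical symmetry.} Let $\mu(r)$ be the mass of $\rho(t)$ in $B_r$, and now let $f=\jap{r/\ell}^{-1}$. By Newton's theorem, $G(\rho,v^\ell)=\int_0^\infty f\mu\,r^{-1}d\mu$. By \eqref{local}, the range $r\le\sqrt\ell$ contributes at most $3\bar\vartheta\int_{B_{\sqrt\ell}}p$. H\"older's inequality gives $\mu(r)^2\le Cr^\beta\int_{B_r}p$. So a range $s\le r\le2s$ contributes at most $Cs^{\beta-1}\int fp$, and the whole range $r\ge\sqrt\ell$ contributes at most $C\ell^{(\beta-1)/2}\int fp$. On the other hand, $\dv v^\ell\ge2f$ everywhere and $\dv v^\ell\ge3-3/\ell$ on $B_{\sqrt\ell}$. As $\nabla v^\ell\ge0$, for large $\ell$ we obtain
\[
\frac d{dt}\int\rho u\cdot v^\ell\ge c\int fp .
\]
The field $v^\ell$ is bounded, so $\int_{t_*}^\infty\int fp<\infty$. For $\varphi\in C_c^\infty$, the function $t\mapsto\int\rho\varphi$ is therefore in $L^\gamma(t_*,\infty)$. It is Lipschitz by \eqref{mass}, so it tends to zero.

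\emph{The rate.} We use the pseudoconformal functional, as in \cite{Che}. Let $I=\int\rho|x|^2$ and
\[
P=E(t)-\frac{I'}{2t}+\frac I{2t^2}=\tilde K+D+U-W,\qquad \tilde K=\frac12\int\rho\Big|u-\frac xt\Big|^2,
\]
where $0\le\beta D\le|\Rey|$. Since $I''/2=2K+|\Rey|+\beta U-W$, we have, in distributions,
\[
tP'\le-(2\tilde K+|\Rey|+\beta U-W)\le-\beta P+(1-\beta)W .
\]
From $W\le\beta\bar\vartheta U$ we get $P\ge(1-\beta\bar\vartheta)U$, and
\[
(1-\beta)W\le\frac{(1-\beta)\bar\vartheta}{1-\beta\bar\vartheta}\,\beta P .
\]
The fraction is less than $1$, so $P\le Ct^{-c}$. Then \eqref{sharp} gives $W\le CP^{1/\beta}\le Ct^{-c'}P$. Hence $tP'\le-(\beta-Ct^{-c'})P$, and $U\le CP\le Ct^{-\beta}$. The bound on $U$ holds for all $t$ by lower semicontinuity. Conversely, $I\le Ct^2$ by \eqref{moment}. So half of the mass lies in a ball of radius $Ct$, and H\"older's inequality gives $U\ge ct^{-\beta}$.
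\end{proof}

The $\hbar$-term in \eqref{mom} vanishes for $v=x$. So the bound $U\le Ct^{-\beta}$ also holds on $[t_*,T)$ for $\hbar$-solutions with constant $E(t)$. Its constant depends only on $\bar\vartheta$, $t_*$, and bounds for $E$ and $I(t_*)$.

\begin{proof}[Proof of Theorem \ref{T2}{\rm(3)}]
Let $\varphi_\ell=2\ell^2(\jap{x/\ell}-1)$ and $F=\int\rho\varphi_\ell$. Then $\nabla\varphi_\ell=2v^\ell$ and $|v^\ell|^2\le\varphi_\ell$, so $F'^2\le8KF$. With the tail condition and Proposition \ref{escape}, this gives $F\le CB\ln\ell$ on $[0,t_*]$.

Suppose that $F\le CB\ln\ell$ and $W_0\le W\le4W_0$. We have $0\le\nabla v^\ell\le\mathrm{Id}$, and $\nabla v^\ell\ge(1-C/\ell)\mathrm{Id}$ on $B_{\sqrt\ell}$. Hence
\[
W-G(\rho,v^\ell)\le C/\ell+W-W(\rho1_{B_{\sqrt\ell}})\le C_B\ell^{-c}.
\]
In the radial case the last step follows from Newton's theorem. If $\gamma>\frac65$, it follows from the HLS inequality and interpolation, since $U$ is bounded and the mass outside $B_{\sqrt\ell}$ is at most $CF/\ell$. Now \eqref{mom}, \eqref{energy} and \eqref{sharp} give
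\[
\tfrac12F''\le2K+|\Rey|+\beta U-G(\rho,v^\ell)\le U_0\Upsilon(W/W_0)+2\delta^2+C_B\ell^{-c},
\]
where $\Upsilon(y)=2(1-\beta)-(2-\beta)y^\beta+\beta y$. This function is convex, and $\Upsilon(1)=0$. Moreover $\Upsilon(4)<0$. Indeed, $\Upsilon(4)$ is convex in $\beta\in[\frac35,1]$ because $\frac75\ln4<2$; it vanishes at $\beta=1$; and it is negative at $\beta=\frac35$ because $(16/7)^5<4^3$. Therefore
\begin{equation}\label{concave}
\tfrac12F''\le-c(W-W_0)+2\delta^2+C_B\ell^{-c}.
\end{equation}

For large $\ell$ and small $\delta$, \eqref{eject} and Lemma \ref{kick} give $F'(t_*)\le-2c_2$. Consider the maximal interval starting at $t_*$ on which $W_0<W<4W_0$ and $F'<-c_2$. On it $F$ decreases, and $K\ge F'^2/(8F)\ge c/(B\ln\ell)$. By \eqref{barrier}, $W-W_0\ge c(B\ln\ell)^{-1/2}$. Fix $\ell$ large, and then $\delta_B$ small, so that \eqref{concave} gives $F''\le0$ there. The interval can then end before $T$ only through $W=4W_0$. Since $F\ge0$, its length is at most $CB(\ln\ell)/c_2$.
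\end{proof}

\section{Existence of Global Weak Solutions}

We approximate \eqref{EP} through the Madelung transform (see \cite{AM}). Consider
\begin{equation}\label{NLS}
i\hbar\Psi_t=-\frac{\hbar^2}2\Delta\Psi+\big(H'(\rho)+\Phi[\rho]\big)\Psi,\qquad \rho=|\Psi|^2,
\end{equation}
where $\Psi=(\Psi_k)$ has finitely many complex components. The local nonlinearity is a defocusing subcritical power, and $W\le C\|\Psi\|_2^3\|\nabla\Psi\|_2$. Hence \eqref{NLS} has a unique global solution in $C(\R;H^1)$ for each datum in $H^1$. It conserves each $\|\Psi_k\|_2$ and the energy $K_\hbar+U-W$, where $K_\hbar=\frac{\hbar^2}2\|\nabla\Psi\|_2^2$. See \cite[Chapters 3, 4 and 6]{Caz}; the proofs do not depend on the number of components.

Put
\[
\rho u=\hbar\operatorname{Im}\sum\overline{\Psi_k}\nabla\Psi_k,\qquad \Pi=\hbar^2\operatorname{Re}\sum\nabla\Psi_k\otimes\nabla\overline{\Psi_k},\qquad \Rey=\Pi-\rho u\otimes u.
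\]
By the Cauchy--Schwarz inequality $\Rey\ge0$, and $K_\hbar=K+\frac12|\Rey|$. The local conservation laws of \eqref{NLS} are \eqref{mass} and \eqref{mom}. They are justified by mollifying in $x$, since the nonlinear term lies in $C(\R;L^2)$. So we obtain an $\hbar$-solution with constant $E(t)$ and continuous $W$.

Given finite energy data, we approximate them in four steps.
\begin{enumerate}
\item[(i)] Approximate $u^{\ini}$ in $L^2(\rho^{\ini})$ by a bounded continuous field $\tilde u$.
\item[(ii)] Truncate $\rho^{\ini}$ to a large ball $B_s$. Approximate the result in $L^1\cap L^\gamma$, to within $s^{-3}$, by $g^2$ with $0\le g\in C_c^\infty(B_s)$. Normalize the mass to $M$.
\item[(iii)] Choose a fine smooth partition $\sum\xi_k^2=1$ of $\operatorname{supp}g$, and linear phases $\Theta_k$ with $\nabla\Theta_k$ close to $\tilde u$ on $\operatorname{supp}\xi_k$.
\item[(iv)] Put $\Psi_k(0)=g\xi_ke^{i\Theta_k/\hbar}$, with $\hbar$ so small that $\hbar^2\sum\|\nabla(g\xi_k)\|_2^2$ is small.
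\end{enumerate}
This gives a sequence of solutions, indexed by $n$, with $\hbar_n\to0$. Their initial densities converge in $L^1\cap L^\gamma$, their initial momenta converge in $L^1$, and $K_{\hbar_n}(0)\to K(0)$. The tail condition holds with $2B+2$ in place of $B$. The second moments are bounded if that of $\rho^{\ini}$ is finite. For radial data we take $g$ radial and $\tilde u$ the gradient of a smooth radial phase, and use one component. The solution then stays radial.

\begin{lem}\label{limit}
Let $T_n\to\infty$, and suppose that on $[0,T_n)$ either
\begin{enumerate}
\item[(a)] $U$ and $W_\tau$ are bounded uniformly in $n$, for some $\tau>0$; or
\item[(b)] $\gamma=\frac65$, $\rho_n$ is radial and $U\le2U_0$.
\end{enumerate}
Then a subsequence converges weakly, at every time, to a global weak solution with the given data. In case {\rm(a)} its $W$ is continuous.
\end{lem}

\begin{proof}
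Conservation of energy bounds $K_{\hbar_n}$. By \eqref{mass}, \eqref{mom} and the Arzel\`a--Ascoli theorem, a subsequence of $(\rho_n,\rho_nu_n)$ converges weakly, locally uniformly in $t$. By \eqref{moment} the densities are tight, so no mass is lost. Let $\bar\Pi$ and $\bar p$ be weak-$*$ limits of $\Pi_n$ and $p(\rho_n)$ as bounded measure-valued functions of $t$. By convexity, $\bar\Pi\ge\rho u\otimes u$ and $\bar p\ge p(\rho)$. Put
\[
\Rey=\bar\Pi-\rho u\otimes u+(\bar p-p(\rho))\,\mathrm{Id}.
\]
In case (a), $W$ and $G$ converge at every time and $W$ is continuous, as noted after \eqref{Wtau}. So \eqref{mom} passes to the limit. So does \eqref{energy}, because $\frac32\le\frac1{\gamma-1}$.

In case (b) we remove from $\Rey$ its atom at $x=0$. For a radial density with mass function $\mu$,
\[
G(\rho,v)=\int\rho\,\mu(|x|)\frac{(v(x)-v(0))\cdot x}{|x|^3}\,dx .
\]
At each time $\mu_n\to\mu$ uniformly. Thus \eqref{mom} passes to the limit when $v$ is constant near $0$. Any test field is a uniform limit of such fields, with gradients that are uniformly bounded and converge at each $x\ne0$. Dominated convergence then gives \eqref{mom} in general. Next, \eqref{local} and $\frac35\cdot2^{2/3}<1$ show that $U-W$ is nonnegative for the density $\rho_n1_{B_\epsilon}$. So the energy of the $n$th solution is at least
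\[
\int_{|x|>\epsilon}\Big(\frac12\operatorname{tr}\Pi_n+H(\rho_n)-\frac{\rho_n\mu_n}{|x|}\Big).
\]
Letting $n\to\infty$ and then $\epsilon\to0$ gives \eqref{energy}.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{T2}]
Let $N$ in the theorem be eight times the constant of Proposition \ref{escape}, and decrease $\delta_B$. For large $n$, the approximations then satisfy \eqref{standing} on $[0,1/\hbar_n)$ with the original constant, and with $2\delta$ and $2B+2$ in place of $\delta$ and $B$. Their escape times tend to $t_*$. By Propositions \ref{escape} and \ref{noreturn} they satisfy $U\le2U_0$, so Lemma \ref{limit} applies. By lower semicontinuity, the limit satisfies $U\le(1-c_B)U_0$ for $t\ge t_*$. Proposition \ref{disperse} gives \eqref{avg} and the radial statement. If the second moment is finite, the bound $U\le Ct^{-\beta}$ holds uniformly for the approximations and passes to the limit. The lower bound in \eqref{rate} used only \eqref{moment}.
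\end{proof}

\begin{rem}
The same decay and existence statements hold for large data of mass $M$ that satisfy the tail condition, $E^{\ini}<E_0$ and $W(0)<W_0$. Indeed, by \eqref{barrier} a continuous $W$ cannot reach $W_0$, so $U\le E^{\ini}+W_0<U_0$. This is the regime of \cite{CCL}, where expansion of the support is thus strengthened to decay of the density.
\end{rem}

\begin{proof}[Proof of Theorem \ref{T3}]
Constants may now depend on the data. Let $\varphi$ be the azimuthal angle. In the construction above take $\tilde u=u^{\ini}$. Take $g$ and $\xi_k$ axisymmetric and supported away from the axis, with $g^2\le3\rho_0$. Use phases
\[
\Theta_k=c_k\varpi+c_k'x_3+j_k\varphi,\qquad j_k\ge\tfrac\varepsilon2\min(\varpi^2,1)\ \text{ on }\operatorname{supp}\xi_k,
\]
and round $j_k$ up to a multiple of $\hbar$ in step (iv). By uniqueness, $\Psi_k$ remains the product of $e^{ij_k\varphi/\hbar}$ and an axisymmetric function. The mass of $\rho_0$ in $\{\varpi\le s\}$ is at most $Cs^2$. Therefore, at all times,
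\[
\sum_{j_k\le j}\|\Psi_k\|_2^2\le C_0j\quad(j>0),\qquad K_\hbar\ge\frac12\sum_kj_k^2\int\frac{|\Psi_k|^2}{\varpi^2}.
\]
Let $\mu(s)$ be the mass in $\{\varpi\le s\}$. At least half of it is carried by components with $j_k\ge\mu(s)/(2C_0)$. Hence $\mu(s)^3\le CK_\hbar s^2$. For $0<q<\frac43$ it follows that
\begin{equation}\label{cyl}
\iint\frac{\rho(x)\rho(y)}{\max(\varpi(x),\varpi(y))^q}\,dx\,dy=q\int_0^\infty\frac{\mu(s)^2}{s^{q+1}}\,ds\le CK_\hbar^{q/2}.
\end{equation}

Write $s=\max(\varpi(x),\varpi(y))$, and let $d$ be the distance between the circles through $x$ and $y$ about the axis. The angular average of $|x-y|^{-17/16}$ is at most a constant times
\[
s^{-17/16}+1_{d<s/2}\,s^{-1}d^{-1/16}=s^{-17/16}+(s^{-5/4})^{3/4}\big(1_{d<s/2}(sd)^{-1/4}\big)^{1/4}.
\]
The function $1_{d<s/2}(sd)^{-1/4}$ is bounded in $L^6(dy)$, uniformly in $x$. By H\"older's inequality and \eqref{cyl},
\[
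W_{1/16}\le CK_\hbar^{17/32}+CK_\hbar^{15/32}\|\rho\|_{6/5}^{1/4}\le C(1+K_\hbar+U)^{3/4}.
\]
Since $W\le M^2+W_{1/16}$, conservation of energy bounds $K_\hbar+U+W_{1/16}$ uniformly in $t$ and $n$. Lemma \ref{limit}(a) completes the proof.
\end{proof}

The same estimate applies to axisymmetric classical solutions, because $x_1u_2-x_2u_1$ is constant along their particle paths.

\section{Nonlinear Instability}

\begin{proof}[Proof of Theorem \ref{T1}]
Take the solution of Proposition \ref{ancient} with a small $\varepsilon>0$. The particle labeled $x$ has position $x+\varepsilon e^{\lambda t}\zeta(x)+O(e^{2\lambda t})$ and velocity $\varepsilon\lambda e^{\lambda t}\zeta(x)+O(e^{2\lambda t})$, uniformly in $x$. So for very negative $t$ we have $K\ge ce^{2\lambda t}$, and the unstable component of the state at time $t$ is
\[
a(t)=\varepsilon e^{\lambda t}+O(e^{2\lambda t}).
\]
In spherical symmetry $\partial_t\nabla\Phi[\rho]=-4\pi\rho u$. Integrating from $-\infty$ gives $W(\sigma)\le Ce^{2\lambda t}$. Since the energy equals $E_0$, \eqref{expand} gives $\E=W(\sigma)\le Ce^{2\lambda t}$. The tail condition holds with a fixed $B$, because $X\le2r$.

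Thus, for a sufficiently negative $t_0$, the state at time $t_0$ satisfies \eqref{data} with $\delta=Ce^{\lambda t_0}\le\delta_B$ and $a>0$. It is spherically symmetric, and it has compact support if $\gamma>\frac65$. We continue it by the global solution of Theorem \ref{T2}, and translate time so that $t_0=0$. This solution has all the stated properties.
\end{proof}

The choice $\varepsilon<0$ gives the contracting branch, to which Theorem \ref{T2}(3) applies. Reversing time in Proposition \ref{ancient} gives classical solutions that converge to the star as $t\to+\infty$. So the hypothesis on $a$ in Theorem \ref{T2} cannot simply be dropped.

\begin{thebibliography}{99}

\bibitem{AM} P. Antonelli and P. Marcati, \emph{On the finite energy weak solutions to a system in quantum fluid dynamics}, Comm. Math. Phys. 287 (2009).

\bibitem{BFH} D. Breit, E. Feireisl and M. Hofmanov\'a, \emph{Solution semiflow to the isentropic Euler system}, Arch. Ration. Mech. Anal. 235 (2020).

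\bibitem{CCCY} J. A. Carrillo, S. R. Charles, G.-Q. Chen and D. Yuan, \emph{Nonlinear stability and instability of finite-energy solutions of the compressible Euler--Riesz equations with general pressure laws}, arXiv:2607.26782.

\bibitem{Caz} T. Cazenave, \emph{Semilinear Schr\"odinger Equations}, Courant Lecture Notes 10, Amer. Math. Soc., 2003.

\bibitem{Ch} S. Chandrasekhar, \emph{An Introduction to the Study of Stellar Structure}, University of Chicago Press, 1939.

\bibitem{Che} J.-Y. Chemin, \emph{Dynamique des gaz \`a masse totale finie}, Asymptotic Anal. 3 (1990).

\bibitem{CHWY} G.-Q. Chen, L. He, Y. Wang and D. Yuan, \emph{Global solutions of the compressible Euler--Poisson equations with large initial data of spherical symmetry}, Comm. Pure Appl. Math. 77 (2024); arXiv:2101.03597.

\bibitem{CCL} M. Cheng, X. Cheng and Z. Lin, \emph{Expanding solutions near unstable Lane--Emden stars}, Comm. Math. Phys.; arXiv:2305.10218.

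\bibitem{DM} T. Duyckaerts and F. Merle, \emph{Dynamic of threshold solutions for energy-critical NLS}, Geom. Funct. Anal. 18 (2009).

\bibitem{DR} T. Duyckaerts and S. Roudenko, \emph{Going beyond the threshold: scattering and blow-up in the focusing NLS equation}, Comm. Math. Phys. 334 (2015).

\bibitem{GHJ} Y. Guo, M. Had\v zi\'c and J. Jang, \emph{Continued gravitational collapse for Newtonian stars}, Arch. Ration. Mech. Anal. 239 (2021).

\bibitem{GHJS} Y. Guo, M. Had\v zi\'c, J. Jang and M. Schrecker, \emph{Gravitational collapse for polytropic gaseous stars: self-similar solutions}, Arch. Ration. Mech. Anal. 246 (2022).

\bibitem{J1} J. Jang, \emph{Nonlinear instability in gravitational Euler--Poisson systems for $\gamma=\frac65$}, Arch. Ration. Mech. Anal. 188 (2008); arXiv:math/0509073.

\bibitem{J2} J. Jang, \emph{Nonlinear instability theory of Lane--Emden stars}, Comm. Pure Appl. Math. 67 (2014).

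\bibitem{Lieb} E. H. Lieb, \emph{Sharp constants in the Hardy--Littlewood--Sobolev and related inequalities}, Ann. of Math. 118 (1983).

\bibitem{Lin} S.-S. Lin, \emph{Stability of gaseous stars in spherically symmetric motions}, SIAM J. Math. Anal. 28 (1997).

\bibitem{LWZ} Z. Lin, Y. Wang and H. Zhu, \emph{Nonlinear stability of non-rotating gaseous stars}, Math. Ann. 391 (2025).

\bibitem{LW} Z. Lin and X. Wu, \emph{On the nonlinear instability of nonrotating stars}, arXiv:2608.08335.

\bibitem{LZ} Z. Lin and C. Zeng, \emph{Separable Hamiltonian PDEs and turning point principle for stability of gaseous stars}, Comm. Pure Appl. Math. 75 (2022).

\bibitem{NS} K. Nakanishi and W. Schlag, \emph{Invariant Manifolds and Dispersive Hamiltonian Evolution Equations}, European Math. Soc., 2011.

\bibitem{Rein} G. Rein, \emph{Non-linear stability of gaseous stars}, Arch. Ration. Mech. Anal. 168 (2003).

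\end{thebibliography}

\end{document}
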